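\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\CB}{\mathcal B}
\newcommand{\CE}{\mathcal E}
\newcommand{\CG}{\mathcal G}
\newcommand{\CS}{\mathcal S}
\newcommand{\CW}{\mathcal W}
\newcommand{\CX}{\mathcal X}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fd}{\mathfrak d}
\newcommand{\sN}{\mathsf N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
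\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Types and indices of modularly extendable E$_0$-semigroups]{On the types and indices of modularly extendable E$_0$-semigroups on factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every factor with separable predual we determine exactly which types and coupling indices are attained by its modularly extendable E$_0$-semigroups. The answer depends only on whether the factor is finite and whether it is McDuff. The main step is the construction, on the hyperfinite II$_1$ factor, of a continuum of E$_0$-semigroups of type EII with any prescribed index $n\in\{0,1,2,\dots,\infty\}$. Odd indices occur precisely on McDuff factors, and never in type EI.

We also solve the corresponding problem for equimodular semigroups. As an application, every McDuff factor carries a continuum of pairwise non cocycle conjugate, non-extendable E$_0$-semigroups of each coupling index.
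\end{abstract}
\maketitle

\section{Introduction}

An E$_0$-semigroup on a factor $M$ is a pointwise weak$^*$ continuous semigroup $(\alpha_t)_{t\ge0}$ of unital normal endomorphisms of $M$. On a type I$_\infty$ factor, the first invariants for cocycle conjugacy are the type and the index, which sort E$_0$-semigroups into the classes I$_n$, II$_n$ ($0\le n\le\infty$) and III. By work of Arveson, Powers and Tsirelson, none of these classes is empty; see \cite{Arv,Ts1}.

On other factors the subject goes back to Powers \cite{Pow}. Bikram, Izumi, Srinivasan and Sunder \cite{BISS} studied when an E$_0$-semigroup and its mirror image on $M'$ have a common extension to $\CB(L^2(M))$. Margetts and Srinivasan \cite{MS,MS1} introduced the coupling index, which is the index of this extension when it exists. They distinguished many Clifford, CCR and CAR flows \cite{MS,MS1,MS2}, and asked for a nontrivial extendable example on a II$_1$ factor. Bikram and Markiewicz \cite{BM} assigned to an extendable semigroup the type EI, EII or EIII according to the type of its extension. They proved that all three types occur on every properly infinite factor, and left open the nontrivial cases of EI and EII on II$_1$ factors. They also found infinitely many non-extendable classes on the hyperfinite factors of types II$_1$, II$_\infty$ and III$_\lambda$, $0<\lambda<1$. In the examples computed in these papers the coupling index is even or infinite, and on II$_1$ factors it is zero.

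In this paper we settle the existence problem for every factor, every type and every index. Write EI$_n$ and EII$_n$ for the types with coupling index $n$. Recall that $M$ is \emph{McDuff} if $M\cong M\otimes R$, where $R$ is the hyperfinite II$_1$ factor. Our main result, Theorem~\ref{thm:main}, says that the types occurring on $M$ are exactly the following.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
 & $M$ not McDuff & $M$ McDuff\\ \hline
$M$ finite & EI$_0$ (automorphisms) & EI$_0$ and EI$_\infty$\\
 & & EII$_n$ for all $n$\\ \hline
$M$ infinite & EI$_n$ for $n$ even or $\infty$ & EI$_n$ for $n$ even or $\infty$\\
 & EII$_n$ for $n$ even or $\infty$ & EII$_n$ for all $n$\\
 & EIII & EIII
\end{tabular}
\end{center}
On a type I$_\infty$ factor one obtains II$_n$ by tensoring II$_0$ with I$_n$. The table shows that this method cannot produce an odd index on any factor, nor a finite nonzero index on a II$_1$ factor, because the required semigroup of type EI$_n$ does not exist. These cases are the heart of the paper.

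In Section~\ref{sec:split} we show that an endomorphism is modularly extendable exactly when its range is a tensor factor. This removes the equimodularity assumption from a theorem of \cite{BISS} and answers the question in \cite[Remark~3.9]{BM}. In Section~\ref{sec:restr} we prove the restrictions in the table.

In Section~\ref{sec:ex} we construct the examples. We start from a noncommutative Poisson process and deform its past and future by automorphisms of very short range. The automorphisms fix $n$ commuting Poisson processes and make everything orthogonal to them sensitive to noise. For a generic limit of such deformations, the units come from these $n$ processes alone. The scheme is the approximation by conjugation of Anosov and Katok \cite{AK}, in the Baire category form of Fathi and Herman \cite{FH}. The use of noise sensitivity to detect units, and to separate product systems, is due to Tsirelson \cite{Ts1,Ts2}. For $n=0$ the examples are noncommutative analogues, in the sense of \cite{HKK}, of the black noise of Tsirelson and Vershik \cite{TV}.

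Finally, in Section~\ref{sec:main} we prove the main theorem and its equimodular version, and give the application to non-extendable semigroups.

\emph{Throughout, Hilbert spaces are separable, von Neumann algebras have separable predual, and their tensor products are von Neumann tensor products. Inner products are linear in the first variable.}

\section{Extendability and tensor splitting}\label{sec:split}

We let a factor $M$ act on its standard form $L^2(M)$, with conjugation $J$ and right action $\xi x=Jx^*J\xi$. Every isomorphism has a canonical unitary implementation, which intertwines the conjugations and the positive cones and respects composition and tensor products. See \cite{Tak} for this and the other facts from modular theory that we use.

\begin{Definition}[\cite{BISS,BM}]
A unital normal endomorphism $\theta$ of $M$ is \emph{modularly extendable}, or briefly \emph{extendable}, if there is a normal endomorphism $\widetilde\theta$ of $\CB(L^2(M))$ with
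\[
\widetilde\theta(xJyJ)=\theta(x)J\theta(y)J,\qquad x,y\in M.
\]
An E$_0$-semigroup $\alpha$ is extendable if every $\alpha_t$ is. It then has type EI$_n$, EII$_n$ or EIII if its \emph{modular extension} $\widetilde\alpha$ has type I$_n$, II$_n$ or III.
\end{Definition}

The cocycle conjugacy class of $\widetilde\alpha$ depends only on that of $\alpha$, and its index is the coupling index of $\alpha$ \cite[Proposition~4.7, Remark~4.18]{BM}.

We shall use the splitting theorem of Ge and Kadison \cite{GK}: if $N$ is a factor, every von Neumann algebra between $1\otimes N$ and $B\otimes N$ has the form $B_0\otimes N$.

\begin{Proposition}\label{prop:split}
Let $\theta$ be a unital normal endomorphism of a factor $M$, and let $A=\theta(M)'\cap M$. Then $\theta$ is extendable if and only if $a\otimes x\mapsto a\theta(x)$ defines an isomorphism of $A\otimes M$ onto $M$. In that case $\widetilde\theta(X)=U(1\otimes X)U^*$, where $U$ is the canonical implementation of this isomorphism.
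\end{Proposition}

\begin{proof}
If the isomorphism exists, then $U$ intertwines $J_A\otimes J$ with $J$, so the stated formula defines a modular extension. Conversely, suppose that $\widetilde\theta$ exists. Then $\widetilde\theta(X)=V(1\otimes X)V^*$ for some Hilbert space $H$ and unitary $V:H\otimes L^2(M)\to L^2(M)$. Since $M$ contains $\widetilde\theta(M)$ and commutes with $\widetilde\theta(M')=J\theta(M)J$, we have
\[
1\otimes M\subseteq V^*MV\subseteq\CB(H)\otimes M.
\]
Hence $V^*MV=B_0\otimes M$ for some $B_0$, and then $V^*AV=B_0\otimes1$.
\end{proof}

\begin{Definition}
A \emph{tensor system} is a family of factors $(A_t)_{t>0}$ with associative isomorphisms $A_s\otimes A_t\to A_{s+t}$. We treat these, and their canonical implementations, as identifications. A family $(x_t)$ of vectors, operators or states is \emph{multiplicative} if $x_{s+t}=x_s\otimes x_t$. No measurability is required.
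\end{Definition}

Let $\alpha$ be extendable. By Proposition~\ref{prop:split}, its \emph{local algebras} $A_t=\alpha_t(M)'\cap M$ form a tensor system under $a\otimes b\mapsto a\alpha_s(b)$. They are either all of type I or none of them is. If $U_t$ implements $A_t\otimes M\cong M$, then $\eta\mapsto U_t(\eta\otimes\cdot\,)$ identifies $L^2(A_t)$ multiplicatively with the fibre
\[
E_t=\{T:\ \widetilde\alpha_t(X)T=TX\text{ for all }X\in\CB(L^2(M))\}
\]
of the product system of $\widetilde\alpha$. Here $A_t$ acts on $E_t$ by left multiplication, and its conjugation is $T\mapsto JTJ$.

We recall some facts from \cite{Arv}. Let $\Gamma(H)$ be the symmetric Fock space, with vacuum $\Omega$, Weyl operators $W(f)$, and exponential vectors satisfying $\ip{\Exp f}{\Exp g}=e^{\ip fg}$. Put $\Gamma_t(K)=\Gamma(L^2((0,t);K))$. A \emph{unit} of $E$ is a measurable multiplicative family of nonzero vectors. A normalized unit is a strongly continuous semigroup of isometries of $L^2(M)$. Two units satisfy $\ip{u_t}{v_t}=e^{ct}$ for some $c\in\C$. If there are no units, $E$ has type III. Otherwise the products $u^1_{t_1}\otimes\dots\otimes u^r_{t_r}$ of units span a subsystem isomorphic to $(\Gamma_t(K))$, and $n=\dim K$ is the index. The type is I$_n$ if this subsystem is all of $E$, and II$_n$ if it is not. In particular, type EI$_0$ means that $\alpha$ consists of automorphisms.

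\section{Restrictions on the type and the index}\label{sec:restr}

\subsection{Type EI with finite index}
We show that in this case the local algebras are generated by Weyl operators. Step~2 below is the familiar description of local cocycles of CCR flows \cite{Bhat}, which we rederive to avoid questions of measurability. We write $R_\lambda$ for the Powers factor.

\begin{Theorem}\label{thm:parity}
Let $(A_t)$ be a tensor system such that $(L^2(A_t))$ is multiplicatively isomorphic to $(\Gamma_t(K))$, where $0<n=\dim K<\infty$. Then $n$ is even and $A_t$ is infinite. If there is a multiplicative family of faithful normal states, then $A_t\cong A_t\otimes R_\lambda$ for some $\lambda\in(0,1)$.
\end{Theorem}

\begin{proof}
Put $e_t(k)=\Exp(k1_{(0,t)})$ for $k\in K$. The factorizable vectors in Fock space are the multiples of exponential vectors \cite{AW}. Hence every multiplicative family of vectors has the form $a(t)e_t(k)$ with $a(s+t)=a(s)a(t)$.

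Fix a multiplicative family $(\omega_t)$ of normal states, faithful if possible, and let $p_t$ be the support of $\omega_t$. The vectors representing $\omega_t$ in the positive cones are multiplicative. After changing the identification $L^2(A_t)=\Gamma_t(K)$ by Weyl operators and scalars, we may assume that they are the vacuum vectors.

\emph{Step 1: generators.} Let $\CS$ be the $*$-semigroup of multiplicative families of contractions $c_t\in A_t$. Let $B_t$ be the weakly closed span of the products
\[
c^1_{t_1}\otimes\dots\otimes c^r_{t_r},\qquad c^i\in\CS,\quad t_1+\dots+t_r=t.
\]
Passing to common refinements shows that $B_t$ is a von Neumann algebra. We claim that $B_t=A_t$.

Let $u_t$ be the normalization of $e_t(k)$. Write $u_t=w_t|u_t|$ for its polar decomposition in $L^2(A_t)$, and $\psi_t$ for the state of $|u_t|$. The families $(w_t)$, $(p_t)$ and $([D\psi_t:D\omega_t]_s)_t$, for fixed $s\in\R$, belong to $\CS$. The function $is\mapsto[D\psi_t:D\omega_t]_s\Omega$ extends continuously to the strip $0\le\re z\le\frac12$, holomorphically in the interior, and takes the value $|u_t|p_t$ at $\frac12$. So $u_tp_t\in[B_t\Omega]$, where brackets denote closed linear span. Products of the vectors $u_t$ are total, and therefore
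\begin{equation}\label{eq:cyclic}
[B_t\Omega]=L^2(A_t)p_t.
\end{equation}

The modular groups of $\omega_t$ on $p_tA_tp_t$ carry $p\CS p$ into itself, so they preserve $p_tB_tp_t$. By Takesaki's theorem there is an $\omega_t$-preserving conditional expectation onto $p_tB_tp_t$, and by \eqref{eq:cyclic} it is the identity. Moreover, $p_t$ has central support $1$ in $B_t$, because $[B_tp_tL^2(A_t)]$ contains $[A_t'B_t\Omega]=[A_t'L^2(A_t)p_t]=L^2(A_t)$. Choose partial isometries $v_i\in B_tp_t$ with $\sum v_iv_i^*=1$. Then each $a\in A_t$ equals $\sum_{i,j}v_i(v_i^*av_j)v_j^*$, which lies in $B_t$.

\emph{Step 2: the form of the generators.} Let $c\in\CS$ be nonzero. We can write $c_te_t(k)=a_k(t)e_t(\varphi(k))$ and $c_t^*e_t(l)=b_l(t)e_t(\varphi_*(l))$, and then
\[
a_k(t)e^{t\ip{\varphi(k)}l}=\overline{b_l(t)}\,e^{t\ip k{\varphi_*(l)}}.
\]
If one of the scalars vanished, all would, and $c$ would be zero. Put $\xi=\varphi(0)$ and $\eta=\varphi_*(0)$. The cases $l=0$ and $k=0$ give $a_k(t)=a_0(t)e^{t\ip k\eta}$ and $\overline{b_l(t)}=a_0(t)e^{t\ip\xi l}$. The general case then gives $\ip{\varphi(k)-\xi}l=\ip k{\varphi_*(l)-\eta}$. Thus $\varphi(k)=Tk+\xi$ with $T$ linear, and for step functions $f$,
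\begin{equation}\label{eq:form}
c_t\Exp(f)=a_0(t)\exp\Big(\int_0^t\ip{f(s)}\eta\,ds\Big)\Exp(Tf+\xi1_{(0,t)}).
\end{equation}
Call $(T,\xi,\eta)$ the data of $c$. Those of $c^*$ are $(T^*,\eta,\xi)$.

The conjugations $J$ are multiplicative and fix $\Omega$, so $Je_t(k)=e_t(jk)$ for a map $j$ with $\ip{jk}{jl}=\ip lk$. Thus $j$ is an antiunitary involution of $K$, and $JcJ$ has data $(jTj,j\xi,j\eta)$. We use primes for the data of nonzero elements of $\CS'=J\CS J$. Since $\CS$ and $\CS'$ commute, so do the corresponding affine maps:
\begin{equation}\label{eq:comm}
TT'=T'T,\qquad (1-T')\xi=(1-T)\xi'.
\end{equation}

\emph{Step 3: factoriality.} Let $1-Q$ be the projection onto the vectors fixed by all the operators $T$, and let $Q'=jQj$. Then $Q$ is central in the von Neumann algebra generated by the $T$. So $Q$ and $Q'$ commute with each other and with all $T$ and $T'$. We claim that $QQ'=0$.

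As $\dim K<\infty$, there are finitely many $c^i\in\CS$ such that $Z=\sum(1-T_i)^*(1-T_i)$ is invertible on $QK$. Put
\[
k_0=Z^{-1}\sum_i(1-T_i)^*QQ'\xi_i.
\]
By \eqref{eq:comm}, $(1-T')k_0=QQ'\xi'$. So $k_0$ is a common fixed point of the maps $k\mapsto T'k+QQ'\xi'$ of $QQ'K$. It is the only one, by the definition of $Q'$. Hence it is also fixed by the maps $k\mapsto Tk+QQ'\xi$, which commute with them. By \eqref{eq:form} and Step~1, the subspace $e_t(k_0)\otimes\Gamma_t((1-QQ')K)$ is invariant under $A_t$ and $A_t'$. Since $A_t$ is a factor, the claim follows.

Thus $K=QK\oplus Q'K\oplus K_0$ for some $K_0$. By \eqref{eq:form}, each $c_t$ is a tensor product of three bounded operators along this decomposition. From \eqref{eq:comm} we get $(1-T')Q'\xi=0$ for all $T'$, so $Q'\xi=0$. Taking adjoints, $Q'\eta=0$. Hence the second operator is a scalar. On $K_0$ we have $T=1$, and boundedness on exponential vectors forces $\eta_0=-\xi_0$ for the components in $K_0$. So the third operator is a multiple of $W(\xi_01_{(0,t)})$. For $c'\in\CS'$ the same holds with $Q$ and $Q'$ interchanged. As $c_t$ and $c_t'$ commute for all $t$, we obtain $\im\ip{\xi_0}{\xi_0'}=0$.

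Let $L$ be the real span of $QK$ and all the vectors $\xi_0$, and put
\[
\CW_t(L)=\{W(f):f\in L^2((0,t);L)\}''.
\]
We have shown that $A_t\subseteq\CW_t(L)$, that $A_t'\subseteq\CW_t(jL)$, and that $\im\ip L{jL}=0$. It follows that $A_t=\CW_t(L)$ and $A_t'=\CW_t(jL)$.

\emph{Step 4: conclusion.} If $\im\ip k{L+jL}=0$, then $W(k1_{(0,t)})$ is central in $A_t$, so $k=0$. Consequently $L+jL=K$, $L\cap jL=0$, and the skew form $\im\ip\cdot\cdot$ is nondegenerate on $L$. Hence $n=\dim_\R L$, and this number is even. By the Stone--von Neumann theorem $A_t$ contains a type I$_\infty$ factor.

Finally, choose a real orthonormal basis $x_1,y_1,\dots,x_{n/2},y_{n/2}$ of $L$ that puts the skew form in normal form, with $\im\ip{x_i}{y_i}=\mu_i\in(0,1]$. Let $(f_r)$ be an orthonormal basis of $L^2(0,t)$ consisting of real functions. The planes $\R f_rx_i+\R f_ry_i$ give commuting type I factors which generate $A_t$. On them the vacuum is a product of Gaussian states, with eigenvalue lists $((1-\lambda_i)\lambda_i^m)_{m\ge0}$, where $\lambda_i=(1-\mu_i)/(1+\mu_i)$. If $\omega_t$ is faithful, every $\lambda_i$ is positive. Then $A_t\cong\bigotimes_iR_{\lambda_i}$ by \cite{AW2}, and this factor absorbs $R_{\lambda_1}$.
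\end{proof}

\subsection{The type of the local algebras}
The next two propositions give a dichotomy for all semigroups of type EI or EII.

\begin{Proposition}\label{prop:typeI}
Let $\alpha$ be of type EI or EII, with local algebras of type I. Then every multiplicative family of normal states on $(A_t)$ is pure, and the index of $\alpha$ is even or infinite.
\end{Proposition}

\begin{proof}
The density matrices of such a family satisfy $h_t=h_{t/k}^{\otimes k}$ for all $k$. If $h_t$ had two distinct nonzero eigenvalues, its second largest eigenvalue would have multiplicity at least $k$ for every $k$, which is impossible. So $h_t$ has finite rank. The rank is a $k$-th power for every $k$, and hence is $1$.

For a normalized unit $u$, the left support $p^u_t\in A_t$ of $u_t$ is therefore a minimal projection. The family $p^u$ is multiplicative. As a family in $M$ it is decreasing, hence measurable. If $v$ is another normalized unit, then so is $Jv$, and $\ip{p_t^uJv_t}{u_t}=\ip{Jv_t}{u_t}\ne0$. Thus $(p^u_tJv_t)$ is a unit, and it spans the one-dimensional spaces $p^u_tL^2(A_t)p^v_t$.

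Let $q_t$ be the supremum of all products $p^{u^1}_{t_1}\otimes\dots\otimes p^{u^r}_{t_r}$ with $\sum t_i=t$. This family is multiplicative. Using common refinements, and the relation $u_t\in p^u_tL^2(A_t)p_t^{Ju}$, we see that the products of units span exactly $q_tL^2(A_t)q_t=L^2(q_tA_tq_t)$. If the index is finite and nonzero, Theorem~\ref{thm:parity} applies to $(q_tA_tq_t)$.
\end{proof}

\begin{Proposition}\label{prop:mcduff}
Let $\alpha$ be of type EI or EII on $M$, with local algebras not of type I. Then $M$ is McDuff.
\end{Proposition}

\begin{proof}
Let $u$ be a normalized unit and let $\omega_t$ be its vector state on $A_t$. On a factor not of type I, the normal states with centralizer of type II$_1$ are norm dense in the normal states \cite[Theorem~11.1]{HS}. Such a state commutes with a unital copy of $M_2(\C)$; if it is not faithful, add an arbitrary copy in the corner complementary to its support. Hence there are unital systems of $2\times2$ matrix units $(f^k_{ij})$ in $A_{1/k}$ with $\|[f^k_{ij},\omega_{1/k}]\|\to0$.

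Let $\phi$ be a normal state of $M$, given by $\xi\in L^2(M)$. Under $M\cong A_t\otimes M$, the vector $u_t\xi$ gives the state $\omega_t\otimes\phi$. As $u_t\xi\to\xi$ when $t\to0$, these states converge to $\phi$ in norm. Therefore $\|[f^k_{ij},\phi]\|\to0$. So the asymptotic centralizer of $M$ is noncommutative, which is equivalent to $M\cong M\otimes R$ by \cite[Theorem~2.2.1]{Co1}.
\end{proof}

\section{Examples on the hyperfinite II$_1$ factor}\label{sec:ex}

Fix $n\in\{0,1,2,\dots,\infty\}$ for the whole section. Our aim is to construct E$_0$-semigroups of type EII$_n$ on $R$.

\subsection{The Poisson flow}
We begin with a factorizable representation of a current group, of the kind studied by Araki \cite{Ar}. The resulting algebra is a case of the Poissonization of Chen and Junge \cite{CJ}, who also prove factoriality. We include the short proofs that we need.

Let $X=X_0\sqcup\N$, where $X_0$ has $n$ elements. Let $\fs$ be the Hilbert--Schmidt class of $\ell^2(X)$, with matrix units $\epsilon_{xy}$. Let $\fd$ be the closed span of $\{\epsilon_{xx}:x\in X_0\}$, so that $\dim\fd=n$. For finite $F\subset X$, let $M_F\subset\fs$ be the corresponding matrix algebra. Let $U(F)$ be its unitary group, extended by the identity outside $F$, and put $U_\infty=\bigcup_FU(F)$.

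Let $G$ be the group of step functions $g:\R\to U_\infty$, with finitely many steps, which equal $1$ outside a bounded set. Put
\[
\chi(g)=\exp\int_\R\Tr(g(s)-1)\,ds,\qquad
\Omega_g=\chi(g)\Exp(g-1)\in\Gamma(L^2(\R;\fs)).
\]
Then $\ip{\Omega_g}{\Omega_h}=\chi(h^*g)$. So $\pi(g)\Omega_h=\Omega_{gh}$ defines a unitary representation of $G$ on the closed span of these vectors. Since $\chi$ is a class function, $\Omega$ is a cyclic trace vector for $\pi(G)''$. We denote the trace by $\tau$.

For a nonempty open interval $I$, let $R(I)$ be generated by the $\pi(g)$ with $g=1$ outside $I$. Let $R_F(I)$ and $D(I)$ be the subalgebras obtained by also requiring $g-1$ to take values in $M_F$ and in $\fd$, respectively. We omit $I$ when $I=\R$. The algebra $D$ is abelian, and algebras over disjoint intervals commute. Translation defines a continuous flow $\sigma$ with $\sigma_t(R(I))=R(I+t)$.

\begin{Lemma}\label{lem:poisson}
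We have $[R(I)\Omega]=\Gamma(L^2(I;\fs))$ and $[D(I)\Omega]=\Gamma(L^2(I;\fd))$. Each $R(I)$ is the hyperfinite II$_1$ factor.
\end{Lemma}

\begin{proof}
The map $\Exp$ is weakly continuous on bounded sets. By letting $g$ oscillate rapidly, we see that $[R(I)\Omega]$ contains $\Exp(f)$ for every step function $f$ with bounded support in $I$ and values in the convex hull of $U(F)-1$. This hull has nonempty interior in $M_F$, and $\Exp(f)$ is holomorphic in the values of $f$. So arbitrary values in $M_F$ are allowed, which proves the first equality. The second is proved in the same way.

Let $z$ be central in $R(I)$. Conjugating by $\pi(g)$, where $g$ equals a constant $u\in U_\infty$ on bounded intervals exhausting $I$, shows that $z\Omega$ is fixed by the second quantization $\Gamma(\Ad u)$. There are permutation matrices $u_k\in U_\infty$ with $\Ad u_k\to0$ weakly on $\fs$. Then $\Gamma(\Ad u_k)$ tends weakly to the projection onto $\C\Omega$. So $z$ is a scalar, and $R(I)$ is a II$_1$ factor.

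For bounded $I$, represent the $U(F)$-valued functions in the type I algebra $\bigoplus_kL^\infty(I^k;M_F^{\otimes k})$ by $g\mapsto(g(s_1)\otimes\dots\otimes g(s_k))_k$. The faithful tracial state $e^{-|F||I|}\sum_k\frac1{k!}\int_{I^k}\Tr^{\otimes k}$ takes the value $\chi(g)$ on this element. Hence $R_F(I)$ embeds in a finite type I algebra and is injective. Every $R(I)$ is generated by an increasing sequence of such algebras, so it is hyperfinite by \cite{Co2}.
\end{proof}

We identify $L^2(R)$ with $\Gamma(L^2(\R;\fs))$ and write $\sN$ for the number operator. For a von Neumann subalgebra $B\subseteq R$, let $\CE_B$ be the trace-preserving expectation and $e_B$ the projection onto $L^2(B)$. An automorphism of $R$ and the unitary it induces on $L^2(R)$ are denoted by the same letter.

\subsection{Automorphisms of short range}
Let $\CG$ be the group of automorphisms of $R$ which commute with $\sigma$ and fix $D$ pointwise. In the next lemma we rotate the particle at time $s$ by an amount determined by the number of points of a dense auxiliary Poisson process in $(s,s+\delta)$. Like parity in \cite{BKS}, this amount is very sensitive to noise.

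\begin{Lemma}\label{lem:scramble}
Let $\xi_1,\dots,\xi_k\in L^2(R)\ominus L^2(D)$, let $\rho\in(0,1)$, and let $\delta,\varepsilon>0$. There is $\theta\in\CG$ such that $\|\rho^{\sN}\theta\xi_i\|<\varepsilon$ for all $i$, and
\begin{equation}\label{eq:range}
\theta^{\pm1}(R(s,t))\subseteq R(s-\delta,t+\delta),\qquad s<t.
\end{equation}
\end{Lemma}

\begin{proof}
The operators $\rho^\sN\theta$ are contractions. So it suffices to treat the vectors $(1-e_D)\Omega_g$ for finitely many $g\in G$. There is a finite set $F_0\subseteq X_0$ such that, for all large $d$, these $g$ take values in $U(F)$ with $F=F_0\cup\{1,\dots,d\}$. Let $v\in U(F)$ be diagonal on $F_0$, with distinct eigenvalues there, and let it permute $\{1,\dots,d\}$ cyclically. Let $V=\Ad v$ act on the Hilbert space $M_F$, and let $\Pi$ be the projection onto its fixed vectors.

For $x,y\in F_0$ we have $\Pi\epsilon_{xy}=\delta_{xy}\epsilon_{xx}$. For the other $x,y\in F$, the vectors $V^r\epsilon_{xy}$, $0\le r<d$, are orthonormal, so $\|\Pi\epsilon_{xy}\|\le d^{-1/2}$. Put $a=g-1$ and let $\Pi_\fd$ be the projection onto $\fd$. Then
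\begin{equation}\label{eq:d}
\Pi a\to\Pi_\fd a\quad\text{in }L^2(\R;\fs)\text{ as }d\to\infty.
\end{equation}

\emph{Step 1: definition of $\theta$.} Let $Y\subset\N\setminus F$ have $\Lambda$ elements. Let $C$ be generated by the $\pi(h)$ with $h(s)=1+(z(s)-1)1_Y$, where $z$ is a scalar step function of modulus one. Since $\chi(h)=\exp\big(\Lambda\int(z-1)\big)$, we can identify $C$ with the algebra of bounded functions of a Poisson process $\nu$ of intensity $\Lambda$ on $\R$, so that $\pi(h)=\prod_{s\in\nu}z(s)$. Functions of $\nu|_I$ belong to $R(I)$. The algebras $C$ and $R_F$ commute and are independent for $\tau$. So $C\vee R_F$ is the algebra of bounded measurable $R_F$-valued functions of $\nu$.

For a bounded interval $I=(b,c)$, define a unitary $w_I\in C\vee R_F$ by
\[
w_I(\nu)=\pi(v_{\nu,I}),\qquad
v_{\nu,I}(s)=\begin{cases}v^{\nu(s,s+\delta)},&s\in I,\\1,&s\notin I.\end{cases}
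\]
Then $w_I\in R(b,c+\delta)$ and $\sigma_t(w_I)=w_{I+t}$. These unitaries commute with each other and multiply over adjacent intervals. They also commute with $D$, because $v$ and $1_Y$ commute with $\fd$.

For $x\in R(s,t)$, with $s,t$ finite, put $\theta(x)=w_Ixw_I^*$, where $I=(b,c)$ contains $(s-\delta,t)$. This does not depend on $I$, since $w_{(b,s-\delta)}$ and $w_{(t,c)}$ commute with $x$. Using $w_I^*$ gives the inverse map. So $\theta$ is a trace-preserving automorphism of $\bigcup R(s,t)$, and it extends to an element of $\CG$ satisfying \eqref{eq:range}. As a function of $\nu$ with values in $L^2(R_F)$,
\begin{equation}\label{eq:theta}
(\theta\Omega_g)(\nu)=\chi(g)\Exp(a_\nu),\qquad a_\nu(s)=V^{\nu(s,s+\delta)}a(s).
\end{equation}

\emph{Step 2: the estimate.} Let $\nu_0,\nu_1,\nu_2$ be independent Poisson processes of intensities $\rho\Lambda$, $(1-\rho)\Lambda$ and $(1-\rho)\Lambda$. Put $\nu=\nu_0+\nu_1$ and $\nu'=\nu_0+\nu_2$. Mehler's formula states that
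\[
\ip{\rho^\sN\Phi}\Psi=\EE\,\Phi(\nu)\overline{\Psi(\nu')},\qquad\Phi,\Psi\in L^2(C).
\]
Indeed, for $\Phi=\prod z(s)$ and $\Psi=\prod z'(s)$ both sides equal
\[
\exp\Big(\Lambda\int\big[(z-1)+(\overline{z'}-1)+\rho(z-1)(\overline{z'}-1)\big]\Big).
\]
Since $1_Y\perp M_F$, the decomposition $L^2(C\vee R_F)=L^2(C)\otimes L^2(R_F)$ is the usual one for Fock spaces, and $\rho^\sN$ acts on it as $\rho^\sN\otimes\rho^\sN$. Hence \eqref{eq:theta} gives
\begin{equation}\label{eq:mehler}
\ip{\rho^\sN\theta\Omega_g}{\theta\Omega_g}=|\chi(g)|^2\,\EE\exp\big(\rho\ip{a_\nu}{a_{\nu'}}\big).
\end{equation}

Write $a=\sum_\zeta a^\zeta$ according to the finitely many eigenvalues $\zeta$ of $V$. With $Z_s=(\nu_1-\nu_2)(s,s+\delta)$ we have
\[
\ip{a_\nu}{a_{\nu'}}=\|\Pi a\|^2+\sum_{\zeta\ne1}\int\zeta^{Z_s}\|a^\zeta(s)\|^2\,ds,
\]
and
\[
\EE\,\zeta^{Z_s-Z_{s'}}=\exp\big(-4(1-\rho)\Lambda(1-\re\zeta)\min(|s-s'|,\delta)\big).
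\]
By dominated convergence, each integral in the sum tends to $0$ in mean square as $\Lambda\to\infty$. Since $|\ip{a_\nu}{a_{\nu'}}|\le\|a\|^2$, the quantity \eqref{eq:mehler} tends to $|\chi(g)|^2\exp(\rho\|\Pi a\|^2)$.

The projection $e_D=\Gamma(\Pi_\fd)$ commutes with $\sN$, and $e_D\theta=\theta e_D=e_D$. So for $\xi=(1-e_D)\Omega_g$,
\[
\|\rho^\sN\theta\xi\|^2\le\ip{\rho^\sN\theta\xi}{\theta\xi}
\xrightarrow[\Lambda\to\infty]{}|\chi(g)|^2\big(e^{\rho\|\Pi a\|^2}-e^{\rho\|\Pi_\fd a\|^2}\big).
\]
By \eqref{eq:d}, it remains to choose first $d$ and then $\Lambda$ large enough.
\end{proof}

\subsection{The space of cuts}
We keep $(R,\sigma)$ fixed and vary its decomposition into past and future.

\begin{Definition}
A \emph{cut} is a pair $P=(P_-,P_+)$ of commuting von Neumann subalgebras of $R$ such that $P_-\vee P_+=R$ and $\sigma_t(P_+)\subseteq P_+$ for $t\ge0$. For $s<t$ we put $P(s,t)=\sigma_s(P_+)\cap\sigma_t(P_-)$. We write $\alpha^P$ for the restriction of $(\sigma_t)_{t\geq0}$ to $P_+$.
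\end{Definition}

The algebras $P_\pm$ are factors, because their centres are central in $R$. So $R=P_-\otimes P_+$. By the Ge--Kadison theorem, $\sigma_s(P_+)=P(s,t)\otimes\sigma_t(P_+)$. Hence, for $t_0<\dots<t_r$,
\begin{equation}\label{eq:dec}
R=\sigma_{t_0}(P_-)\otimes P(t_0,t_1)\otimes\dots\otimes P(t_{r-1},t_r)\otimes\sigma_{t_r}(P_+).
\end{equation}
By Proposition~\ref{prop:split}, $\alpha^P$ is extendable, with product system $E^P_t=L^2(P(0,t))$. The trace vector $\Omega$ is a unit. If $P(0,1)\ne\C$, then $P(0,1)\cong P(0,1/k)^{\otimes k}$ is infinite-dimensional. In that case it is a II$_1$ factor, and $P_+\cong R$ by \cite{Co2}.

The standard cut $P^0=(R(-\infty,0),R(0,\infty))$ has $E^{P^0}_t=\Gamma_t(\fs)$. Thus $\alpha^{P^0}$ has type EI$_\infty$.

For a normalized unit $u$ of $E^P$, let $[u_t]$ be the projection onto $\C u_t$. For $m\in\N$ and $\rho\in(0,1)$, define the \emph{noise operator}
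\[
S^{P,u}_{m,\rho}=\big(\rho1+(1-\rho)[u_{2^{-m}}]\big)^{\otimes2^m}\quad\text{on }E^P_1.
\]
We extend it by $0$ to a positive contraction on $L^2(R)$, and omit $u$ when $u=\Omega$. For the standard cut,
\[
S^{P^0}_{m,\rho}=\rho^{\sN_m}e_{R(0,1)},
\]
where $\sN_m$ counts the dyadic subintervals of $(0,1)$ of length $2^{-m}$ that contain a particle. On $\Gamma_1(\fs)$ the commuting operators $\sN_m$ increase to $\sN$.

We give the set of cuts the topology of strong convergence of $e_{P_-}$ and $e_{P_+}$. The group $\CG$ acts on it by homeomorphisms.

\begin{Lemma}\label{lem:cuts}
\begin{enumerate}
\item The cuts form a Polish space.
\item The operators $e_{P(s,t)}$ and $S^P_{m,\rho}$ are strongly continuous in $P$.
\item If $u$ is a normalized unit of $E^P$ and $|\ip{u_t}\Omega|^2=e^{-ct}$, then
\[
\|S^{P,u}_{m,\rho}-S^P_{m,\rho}\|\le\sqrt{c(1-\rho)}\quad\text{for all }m.
\]
\end{enumerate}
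\end{Lemma}

\begin{proof}
(1) The von Neumann subalgebras of $R$ form a Polish space in this topology. Indeed, a pointwise $\|\cdot\|_2$-limit of trace-preserving conditional expectations is again one, so the $e_B$ form a closed set of projections. Commutation and invariance under $\sigma_t$ are closed conditions on a pair. Generation means that, for each $k$ and each $x$ in a countable dense set, there are finitely many $a_i,b_i\in R$ with
\[
\Big\|x-\sum_i\CE_{P_-}(a_i)\CE_{P_+}(b_i)\Big\|_2<1/k.
\]
This is a $G_\delta$ condition.

(2) By \eqref{eq:dec}, $e_{P(s,t)}=e_{\sigma_s(P_+)}e_{\sigma_t(P_-)}$, which is continuous in $P$. Let $P_k\to P$, and let $I_1,\dots,I_{2^m}$ be the dyadic subintervals of $(0,1)$. For $a_i\in R$ put $x=\prod_i\CE_{P(I_i)}(a_i)$, and define $x_k$ in the same way from $P_k$. Then $x_k\to x$, and
\[
S^{P_k}_{m,\rho}x_k=\prod_i\big(\rho\,\CE_{P_k(I_i)}(a_i)+(1-\rho)\tau(a_i)\big)\to S^P_{m,\rho}x.
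\]
This proves convergence on $E^P_1$. If $y\perp E_1^P$, then $\|S^{P_k}_{m,\rho}y\|\le\|e_{P_k(0,1)}y\|\to0$.

(3) Select each of the $2^m$ tensor positions independently with probability $1-\rho$. Then $S^{P,u}_{m,\rho}$ is the mean of the operator which is $[u_{2^{-m}}]$ in the selected positions and $1$ in the others. Let $\ell$ be the total length of the selected intervals. Replacing $u$ by $\Omega$ changes this operator by $(1-e^{-c\ell})^{1/2}\le(c\ell)^{1/2}$ in norm. Since $\EE\ell=1-\rho$, the claim follows from Jensen's inequality.
\end{proof}

\subsection{Semigroups of type EII$_n$}
Let $\CX$ be the closure of the orbit $\CG P^0$ in the space of cuts. It is Polish. For every $P\in\CX$ we have $D(-\infty,0)\subseteq P_-$ and $D(0,\infty)\subseteq P_+$, since these closed conditions hold on the orbit. Hence $D(s,t)\subseteq P(s,t)$, so $(\Gamma_t(\fd))$ is a subsystem of $E^P$. Moreover, \eqref{eq:dec} gives $\CE_{P(0,1)}(D)=D(0,1)$, and therefore
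\begin{equation}\label{eq:cap}
L^2(D)\cap E_1^P=\Gamma_1(\fd).
\end{equation}

Call $(P,P')\in\CX\times\CX$ \emph{separated} if $P(0,1)\ne\C$ and there are integers $m_k$ and numbers $\rho_k\to1$ such that, strongly,
\begin{equation}\label{eq:sep}
S^P_{m_k,\rho_k}(1-e_D)\to0,\qquad S^{P'}_{m_k,\rho_k}\to e_{P'(0,1)}.
\end{equation}

\begin{Lemma}\label{lem:generic}
The separated pairs are comeagre in $\CX\times\CX$.
\end{Lemma}

\begin{proof}
The condition $P(0,1)\neq\C$ is open, and it holds on the dense orbit. Let $(\eta_i)$ be dense in $L^2(R)$ and put $\xi_i=(1-e_D)\eta_i$. Let $O_k$ be the set of pairs for which there are $m$ and $\rho\in(1-1/k,1)$ with
\[
\|S^P_{m,\rho}\xi_i\|<1/k,\qquad\|(e_{P'(0,1)}-S^{P'}_{m,\rho})\eta_i\|<1/k\qquad(i\le k).
\]
This set is open by Lemma~\ref{lem:cuts}, and it suffices to show that it is dense. For this we approximate $(\beta P^0,\beta'P^0)$, where $\beta,\beta'\in\CG$.

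Take $P'=\beta'P^0$. For every $m$,
\[
\|(e_{P'(0,1)}-S^{P'}_{m,\rho})\eta_i\|\le\|(1-\rho^\sN)\beta'^{-1}\eta_i\|.
\]
Fix $\rho>1-1/k$ such that the right side is less than $1/k$ for $i\le k$.

Given $\delta>0$, apply Lemma~\ref{lem:scramble} to the vectors $\beta^{-1}\xi_i$ with $\varepsilon=1/k$. Call the resulting automorphism $\theta_\delta$, and put $P=\beta\theta_\delta^{-1}P^0$. Then
\[
\lim_m\|S^P_{m,\rho}\xi_i\|=\|e_{R(0,1)}\rho^\sN\theta_\delta\beta^{-1}\xi_i\|<1/k,
\]
so $(P,P')\in O_k$. By \eqref{eq:range},
\[
R(\delta,\infty)\subseteq\theta_\delta^{-1}(R(0,\infty))\subseteq R(-\delta,\infty),
\]
and similarly for the past. As $\sigma$ is continuous, $P\to\beta P^0$ when $\delta\to0$.
\end{proof}

\begin{Theorem}\label{thm:R}
For every $n\in\{0,1,2,\dots,\infty\}$, the hyperfinite II$_1$ factor carries a continuum of E$_0$-semigroups of type EII$_n$ whose modular extensions are pairwise non cocycle conjugate.
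\end{Theorem}

\begin{proof}
Let $(P,P')$ be separated, and abbreviate the subscript $(m_k,\rho_k)$ to $k$. Taking adjoints in \eqref{eq:sep} shows that $(1-e_D)S^P_k\to0$ weakly. With \eqref{eq:cap} this gives
\begin{equation}\label{eq:stable}
y\in E^P_1\ \text{ and }\ S^P_ky\to y\quad\Longrightarrow\quad y\in\Gamma_1(\fd).
\end{equation}
Note also that $\Gamma_1(\fd)\ne E_1^P$, because $D(0,1)$ is abelian and $P(0,1)$ is a II$_1$ factor.

Let $u$ be a normalized unit of $E^P$. Since $S^{P,u}_ku_1=u_1$, Lemma~\ref{lem:cuts}(3) gives $S^P_ku_1\to u_1$. So $u_1\in\Gamma_1(\fd)$, and by multiplicativity $u_t\in\Gamma_t(\fd)$ for all $t$. Thus the units of $E^P$ generate exactly the proper subsystem $(\Gamma_t(\fd))$. Hence $\alpha^P$ has type EII$_n$.

Suppose that $\Theta:E^P\to E^{P'}$ is an isomorphism, and let $u$ be the image of the unit $\Omega$. By \eqref{eq:sep} and Lemma~\ref{lem:cuts}(3),
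\[
\Theta_1S^P_k\Theta_1^*=S^{P',u}_k\to1\quad\text{strongly on }E_1^{P'}.
\]
Then \eqref{eq:stable} gives $E^P_1=\Gamma_1(\fd)$, a contradiction. So $E^P\not\cong E^{P'}$.

In particular no pair $(P,P)$ is separated, so $\CX$ has no isolated points by Lemma~\ref{lem:generic}. Mycielski's theorem \cite[Theorem~19.1]{Kec} says that a comeagre relation on a nonempty perfect Polish space contains all pairs of distinct points of some Cantor set. Apply it to the separated pairs. The semigroups $\alpha^P$, for $P$ in the resulting Cantor set, have the required properties.
\end{proof}

\begin{Remark}
In these examples the units generate the abelian algebra $D(0,t)$ of $n$ independent Poisson processes. For $n>0$ this is not a factor, which is why Theorem~\ref{thm:parity} places no restriction on $n$.
\end{Remark}

\section{E$_0$-semigroups on arbitrary factors}\label{sec:main}

\subsection{Type classification}
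We can now prove the main result.

\begin{Theorem}\label{thm:main}
The types of the modularly extendable E$_0$-semigroups on a factor $M$ are exactly the following.
\begin{enumerate}
\item If $M$ is finite and not McDuff: EI$_0$.
\item If $M$ is finite and McDuff: EI$_0$, EI$_\infty$, and EII$_n$ for all $0\le n\le\infty$.
\item If $M$ is infinite and not McDuff: EI$_n$ and EII$_n$ for $n\in\{0,2,4,\dots,\infty\}$, and EIII.
\item If $M$ is infinite and McDuff: EI$_n$ for $n\in\{0,2,4,\dots,\infty\}$, EII$_n$ for all $0\le n\le\infty$, and EIII.
\end{enumerate}
On a McDuff factor, each type EII$_n$ is attained by a continuum of semigroups whose modular extensions are pairwise non cocycle conjugate.
\end{Theorem}

\begin{proof}
We begin with the restrictions. By Theorem~\ref{thm:parity}, type EI$_n$ with $0<n<\infty$ requires $n$ to be even and $M$ to be infinite. If $M$ is not McDuff and the type is EI or EII, then the local algebras have type I by Proposition~\ref{prop:mcduff}. So the index is even or infinite by Proposition~\ref{prop:typeI}. If $M$ is finite, the trace vectors form a unit, which excludes EIII. If $M$ is finite and not McDuff, the same two propositions show that the trace of $A_t$ is pure. So $A_t=\C$ and the type is EI$_0$.

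We turn to existence. The identity semigroup has type EI$_0$. Tensoring an extendable semigroup with $\id_M$ changes neither its local algebras nor the product system of its modular extension. If $M\cong M\otimes R$, we tensor with $\alpha^{P^0}$ to obtain EI$_\infty$, and with the semigroups of Theorem~\ref{thm:R} to obtain the continuum of type EII$_n$.

If $M$ is infinite, then $M\cong M\otimes\CB(\ell^2)$, and we argue as in \cite[Corollary~4.10]{BM}. An E$_0$-semigroup on $\CB(\ell^2)$ of type I$_k$, II$_k$ or III has type EI$_{2k}$, EII$_{2k}$ or EIII, respectively \cite[Remark~4.8]{BM}. All of these exist \cite{Arv,Ts1}.
\end{proof}

\begin{Corollary}
A factor is McDuff if and only if it carries an extendable E$_0$-semigroup of odd coupling index. Every such semigroup has type EII.
\end{Corollary}

\subsection{Equimodular semigroups}
Let $\phi$ be a faithful normal semifinite weight on $M$. Following \cite{BISS,BM}, we call $\alpha$ \emph{equimodular} for $\phi$ if it preserves $\phi$ and the isometries $u_t:x_\phi\mapsto\alpha_t(x)_\phi$ of the GNS space commute with $J$. With this requirement the distinction between finite and infinite factors is replaced by a different one.

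\begin{Theorem}
Consider the extendable E$_0$-semigroups on a factor $M$ which are equimodular for some weight. If $M$ is not McDuff, their only type is EI$_0$. If $M$ is McDuff, the types EI$_0$, EI$_\infty$ and EII$_n$, $0\le n\le\infty$, all occur. For $1\le k<\infty$, type EI$_{2k}$ occurs if and only if $M\cong M\otimes R_\lambda$ for some $\lambda\in(0,1)$. No other type occurs.
\end{Theorem}

\begin{proof}
The isometries $u_t$ form a unit \cite[Remark~4.15]{BM}, which excludes EIII. Its vector states on the $A_t$ are faithful. Indeed, if $a\in A_t$ and $au_t=0$, then $a\alpha_t(x)=0$ whenever $\phi(x^*x)<\infty$, so $a=0$.

If $M$ is not McDuff, these states are also pure by Propositions~\ref{prop:typeI} and~\ref{prop:mcduff}, so $A_t=\C$. If the type is EI$_n$ with $0<n<\infty$, Theorem~\ref{thm:parity} shows that $n$ is even and that $M\cong A_t\otimes M$ absorbs some $R_\lambda$.

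Conversely, every E$_0$-semigroup on $R$ is equimodular for the trace. The CCR flow of rank $k$ on $R_\lambda$ is equimodular and has type EI$_{2k}$; see \cite{MS1} and \cite[Section~5.1]{BM}. Tensoring with $\id_M$, and using product states, gives all the listed types.
\end{proof}

\subsection{Non-extendable semigroups}
For any E$_0$-semigroup $\alpha$ on a factor, the spaces
\[
H_t=\{T:\ \alpha_t(x)T=Tx\text{ and }J\alpha_t(x)JT=TJxJ\text{ for all }x\in M\}
\]
form the \emph{coupling superproduct system}, and the coupling index is computed from its units. This system is a cocycle conjugacy invariant and respects tensor products \cite[Section~5]{MS1}. It equals $E$ when $\alpha$ is extendable. The following strengthens \cite[Corollary~5.12]{BM}.

\begin{Corollary}
Let $M$ be a McDuff factor and let $0\le n\le\infty$. Then $M$ carries a continuum of pairwise non cocycle conjugate E$_0$-semigroups which have coupling index $n$ and are not modularly extendable.
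\end{Corollary}

\begin{proof}
Let $\gamma$ be the Clifford flow of rank one on $R$. The fibre $F_t$ of its coupling superproduct system is the even part of the antisymmetric Fock space over $L^2(0,t)$ \cite[Section~8]{MS}. For $\alpha^P$ as in Theorem~\ref{thm:R}, consider $\id_M\otimes\alpha^P\otimes\gamma$ on $M\otimes R\otimes R\cong M$. It has $H_t=E^P_t\otimes F_t$.

Let $H^0_t$ be the intersection, over $m$, of the closed spans of the products of $2^m$ elements of $H_{t/2^m}$. The corresponding intersection in $F_t$ consists of the vectors with an even number of particles in every dyadic subinterval of $(0,t)$. Distinct points are eventually separated by such subintervals, so this intersection is $\C\Omega$. Hence $H^0_t=E^P_t\otimes\Omega$.

Since $H^0\ne H$, the system $H$ is not a product system, and the semigroup is not extendable. Every unit of $H$ lies in $H^0$, so the coupling index is $n$. Finally, $H^0\cong E^P$ is determined by $H$. So different members of the family in Theorem~\ref{thm:R} give semigroups which are not cocycle conjugate.
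\end{proof}

\end{document}
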